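\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\KK}[1]{\QQ(\sqrt{#1})}
\newcommand{\cmod}[1]{\ \mathrm{mod}\ #1}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\twosplit}{\text{\rm 2-split}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\frob}{Frob}

\title[Mod-2 dihedral representations from fixed points]{Mod-2 dihedral representations of prime conductor from fixed points on $X_0(N)$}
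\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an odd prime $N$, Kedlaya and Medvedovsky counted the dihedral and the reducible maximal ideals of the mod-2 Hecke algebra of weight $2$ and level $\Gamma_0(N)$, and obtained restrictions on elliptic curves of conductor $N$. Their count rests on Serre's conjecture and on Mazur's theory of the Eisenstein ideal. We give a short proof that uses neither. All of the ideals are produced by one construction, directly in the right weight and level, from the fixed points of the involutions $z \mapsto -1/(Nz)$ and $z \mapsto 1/(N\bar z)$ of $X_0(N)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems and method}

Let $N$ be an odd prime. Each system of Hecke eigenvalues in $S_2(\Gamma_0(N))$ determines a mod-2 Galois representation. Kedlaya and Medvedovsky \cite[Theorems 2 and 12]{km} found exactly which dihedral and reducible representations arise, and what this implies for elliptic curves. We reprove both results, as Theorems \ref{ec} and \ref{mf} below, in three steps.
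\begin{itemize}
\item A dihedral representation that arises is induced from a character of $\Pic(\ZZ[\sqrt{\pm N}])$ (Proposition \ref{necessary}).
\item Every nontrivial character of these groups arises, and so does the trivial representation when $N \equiv 1 \cmod 8$ (Proposition \ref{exist}).
\item For other $N$, the trivial representation would give a form of weight $2$ that is $2$-adically too close to $1$ (Lemma \ref{close}).
\end{itemize}
The second step is the main one. A fixed point of either involution in the abstract is a lattice with an action of $\sqrt{\pm N}$. Modulo $2$, the terms of $T_\ell$ at such a point cancel in pairs, except for those given by ideals of norm $\ell$. An argument with a triangulation then carries the resulting eigenvalues into $H_1(X_0(N))$.

The arithmetic results that we quote are the standard local properties of modular Galois representations (Theorem \ref{local}, used in \cite{km} as well), class field theory and genus theory for quadratic fields, the $q$-expansion principle, and Sturm's bound. As in \cite{km}, the modularity theorem serves to pass to elliptic curves; Theorem \ref{mf} does not depend on it.

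\subsection{Context: earlier proofs}

In \cite{km}, the dihedral ideals exist by the refined form of Serre's conjecture in characteristic $2$ (see \cite{kw}), and the reducible case is quoted from Mazur \cite{mazur}. One can replace Serre's conjecture by Wiese's theorem on dihedral representations \cite{wiese}. That route passes through forms of weight one, Katz forms, and auxiliary primes. It needs weight and level lowering when the representation is ramified at $2$, and a lifting result from \cite{buzzard} to return to $\Gamma_0(N)$. Earlier, Rohrlich and Tunnell \cite{rt} had treated many dihedral cases, though not all, by more elementary means. In the proof below the weight and level never have to be adjusted, and real and imaginary fields, ordinary and supersingular ideals, and the reducible ideal are all handled together.

Several ideas are borrowed. That mod-$p$ Hecke eigenvalues pass from the fixed locus of an automorphism of order $p$ to the ambient space is the principle of Treumann and Venkatesh \cite{tv}, which builds on Smith theory. Lemma \ref{smith} is a version for surfaces, proved from scratch. The link between our fixed loci and quadratic orders is classical; see Ogg \cite{ogg1, ogg2}. The first step streamlines the analysis in \cite{km}, which for image $S_3$ is also in Calegari--Emerton \cite[\S 3.1]{ce}. The reduction in the third step to a form congruent to $1$ is Mazur's \cite[II.5]{mazur}, but we finish it with an explicit form of weight $8$. Finally, the real points of $J_0(N)$ are used in \cite{ce} and by Taylor \cite{taylor} to bound the multiplicities of dihedral ideals whose existence is already known.

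\section{Elliptic curves of prime conductor}

For a quadratic field $K$, let $\OO_K$, $\cl(K)$, and $h(K)$ be the ring of integers, class group, and class number. Let $\pp$ be a prime of $K$ over $2$, and $\langle \pp \rangle \subset \cl(K)$ the subgroup generated by its class. When $K$ is real, $u(K)$ denotes a fundamental unit.

An elliptic curve $E/\QQ$ of conductor $N$ is \emph{reducible} if it has a rational point of order $2$, and \emph{$K$-dihedral} if $\QQ(E[2])$ is an $S_3$-extension of $\QQ$ with quadratic subfield $K$. It is \emph{ordinary} or \emph{supersingular} according as $a_2(E)$ is odd or even.

\begin{theorem}[{\cite[Theorem 2]{km}}]\label{ec}
Let $E$ be an elliptic curve of odd prime conductor $N$.
\begin{enumerate}
\item If $E$ is $K$-dihedral, then $K = \KK{\pm N}$.
\item If $E$ is ordinary and $K$-dihedral, then $3$ divides $h(K)/\#\langle \pp \rangle$.
\item If $E$ is supersingular, then either $N \equiv 3 \cmod 8$ and $E$ is $\KK{-N}$-dihedral, or $N \equiv 5 \cmod 8$ and $E$ is $K$-dihedral for $K = \KK{N}$. In the second case $u(K) \equiv 1 \cmod{2\OO_K}$.
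\item If $E$ is reducible, then $N \equiv 1 \cmod 8$.
\end{enumerate}
\end{theorem}

We prove this in section \ref{proofs}, together with its counterpart for modular forms.

\section{Galois-theoretic preliminaries}

Throughout, $k = \overline{\FF}_2$ and $\ell$ denotes a prime not dividing $2N$. Fix a valuation $v$ on $\overline{\QQ} \subset \CC$ with $v(2) = 1$, and identify its residue field with $k$.

\subsection{Modular representations}

Let $\TT$ be the ring generated by the $T_\ell$ acting on $S_2(\Gamma_0(N))$, or equivalently on $H_1(X_0(N), \ZZ)$. Let $\TT_2(N)$ be the $k$-algebra that they generate on $S_2(\Gamma_0(N), \ZZ) \otimes k$. The maximal ideals $\mm$ of $\TT_2(N)$ correspond to the ring homomorphisms $\TT \to k$, written $T_\ell \mapsto a_\ell(\mm)$. These are exactly the reductions of the eigenvalue systems of newforms $f$ of level $N$ \cite[Lemme 6.11]{ds}.

By Eichler--Shimura, $\mm$ has a semisimple representation $\rho_\mm: G_\QQ \to \SL_2(k)$, unramified outside $2N$, in which $\frob_\ell$ has trace $a_\ell(\mm)$. Each of $\mm$ and $\rho_\mm$ determines the other.

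\begin{theorem}\label{local}
Let $f$ be a newform giving rise to $\mm$, and let $a \in k$ be the reduction of $a_2(f)$.
\begin{enumerate}
\item Inertia at $N$ acts unipotently in $\rho_\mm$.
\item If $a \neq 0$, then $\rho_\mm|_{G_{\QQ_2}}$ has semisimplification $\lambda \oplus \lambda^{-1}$, where $\lambda$ is unramified and $\lambda(\frob_2) = a$. The extension of $\QQ_2^{\mathrm{nr}}$ cut out by $\rho_\mm$ is generated by square roots of units.
\item If $a = 0$, then $\rho_\mm|_{G_{\QQ_2}}$ is irreducible, and the image of inertia has order $3$.
\end{enumerate}
\end{theorem}

Part (1) expresses the semistability of $J_0(N)$ at $N$ \cite{dr}. Parts (2) and (3) are due to Deligne, Fontaine, and Serre; see \cite[Theorems 2.5, 2.6, Proposition 8.2]{edix}.

We call $\mm$ \emph{ordinary} in case (2) and \emph{supersingular} in case (3). We put $a_2(\mm) = a$; in the ordinary case this is well defined up to inversion. We call $\mm$ \emph{reducible} if $\rho_\mm$ is, and \emph{$K$-dihedral} if $\rho_\mm$ is irreducible and equal to $\Ind_K^\QQ \psi$ for a character $\psi: G_K \to k^\times$ of a quadratic field $K$. In the dihedral case $\rho_\mm|_{G_K} = \psi \oplus \psi^{-1}$, and $\psi$ has odd order $n > 1$. The image is then dihedral of order $2n$, so $\mm$ determines $K$ and the pair $\{\psi, \psi^{-1}\}$.

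\subsection{Ring class characters}

Let $d \neq 1$ be odd and squarefree, and put $K = \KK{d}$ and $R = \ZZ[\sqrt d]$. The ray class group modulo $2$ sits in an exact sequence
\begin{equation}\label{ray}
\OO_K^\times \to (\OO_K/2)^\times \to \cl(K, 2) \to \cl(K) \to 1.
\end{equation}
The group $(\OO_K/2)^\times$ has order $3$ if $d \equiv 5 \cmod 8$, and order at most $2$ otherwise. If $d \equiv 1 \cmod 4$, then $R = \ZZ + 2\OO_K$ and $\Pic(R) = \cl(K,2)$, because $(\ZZ/2)^\times$ is trivial. If $d \equiv 3 \cmod 4$, then $\Pic(R) = \cl(K)$. In either case $\Pic(R)$ and $\cl(K,2)$ have the same characters with values in $k^\times$, as these have odd order. We view them as characters of $G_K$.

Conjugation acts on $\Pic(R)$ by inversion. So if $\psi: \Pic(R) \to k^\times$ is nontrivial, then $\Ind_K^\QQ \psi$ is irreducible. Its determinant is trivial on $G_K$, hence trivial. For $d = \pm N$, its trace at $\frob_\ell$ is
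\begin{equation}\label{trace}
\psi(\fl) + \psi(\fl)^{-1} \ \text{ if $\ell R = \fl \bar\fl$}, \qquad 0 \ \text{ if $\ell$ is inert.}
\end{equation}

\begin{prop}\label{necessary}
Let $\mm$ be $K$-dihedral, with $\rho_\mm = \Ind_K^\QQ \psi$. Then $K = \KK{d}$ with $d = \pm N$, and $\psi$ is a character of $\Pic(\ZZ[\sqrt d])$. The ideal $\mm$ is ordinary if and only if $\psi$ factors through $\cl(K)$. In that case, $a_2(\mm) = 1$ if and only if $\psi(\pp) = 1$.
\end{prop}

\begin{proof}
Write $K = \KK{d}$ with $d$ squarefree, so that $d \mid 2N$. Either of parts (2) and (3) of Theorem \ref{local} forces $d$ to be odd. Since $\psi$ has odd order, it is unramified at infinity, unramified over $N$ by part (1), and at most tamely ramified over $2$. It therefore factors through $\cl(K,2)$, and so through $\Pic(\ZZ[\sqrt d])$. As $\Pic(\ZZ[i])$ is trivial, $d = \pm N$.

If $\mm$ is ordinary, inertia at $2$ acts unipotently, so $\psi$ is unramified. If $\mm$ is supersingular, inertia has image of order $3$, so $\psi$ is ramified. In the ordinary case, $\psi$ and $\lambda^{\pm 1}$ agree on $G_{K_\pp}$. This subgroup has index at most $2$ in $G_{\QQ_2}$ and $\lambda$ has odd order, so $\lambda = 1$ if and only if $\psi(\pp) = 1$.
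\end{proof}

\section{Preliminaries on $X_0(N)$}

In this section $N \geq 5$, $d = \pm N$, and $R = \ZZ[\sqrt d]$.

\subsection{Two involutions}

Let $X$ be the Riemann surface $X_0(N)(\CC)$. Its noncuspidal points are the pairs $(\Lambda, \Lambda')$ of lattices in $\CC$, up to scaling, with $\Lambda' \subset \Lambda$ of index $N$. We have
\[
T_\ell(\Lambda, \Lambda') = \sum_{[\Lambda : M] = \ell} (M, M \cap \Lambda').
\]
Define $\sigma(\Lambda, \Lambda')$ to be $(\Lambda', N\Lambda)$ if $d < 0$, and the complex conjugate of that pair if $d > 0$. On the upper half-plane, $\sigma$ is $z \mapsto -1/(Nz)$ or $z \mapsto 1/(N \bar z)$, respectively. It is an involution of $X$ that exchanges the two cusps and commutes with each $T_\ell$. Its fixed set $F$ is finite if $d < 0$, and is a disjoint union of circles if $d > 0$.

We extend any function $\varphi: F \to k$ by zero to $X$, and then additively to divisors. Since $k$ has characteristic $2$,
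\begin{equation}\label{cancel}
\varphi(D + \sigma D) = 0 \quad \text{for every divisor $D$.}
\end{equation}

\subsection{From the fixed set to homology}

\begin{lemma}\label{smith}
Let $\varphi: F \to k$ be locally constant but not constant, with $\sum_{x \in F} \varphi(x) = 0$ if $d < 0$. Suppose that there are $a_\ell \in k$ with $\varphi(T_\ell x) = a_\ell \varphi(x)$ for all $\ell$ and all $x \in F$. Then some maximal ideal $\mm$ of $\TT_2(N)$ has $a_\ell(\mm) = a_\ell$ for all $\ell$.
\end{lemma}

\begin{proof}
Let $\DD$ be the group of $\sigma$-invariant divisors of degree $0$. Since $\varphi$ is not constant on $F$, it is nonzero on $\DD$. Each $D \in \DD$ is an integer combination of points of $F$ and divisors $y + \sigma y$, so \eqref{cancel} gives $\varphi(T_\ell D) = a_\ell \varphi(D)$.

Put $H = H_1(X, \ZZ)$. If $D \in \DD$ is the boundary of a $1$-chain $\delta$, then $\delta - \sigma\delta$ is a cycle, and we obtain a homomorphism
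\[
\beta: \DD \to H/(1 - \sigma)H, \qquad D \mapsto [\delta - \sigma\delta].
\]
The correspondence $T_\ell$ acts on chains, by pullback and pushforward through $X_0(N\ell)$, and commutes with $\partial$ and $\sigma$. Hence it commutes with $\beta$.

It suffices to show that $\varphi$ vanishes on $\ker \beta$. For then $\varphi$ induces a nonzero map $\bar\varphi$ from the $\TT$-module $\beta(\DD)$ to $k$, with $\bar\varphi \circ T_\ell = a_\ell \bar\varphi$. Every polynomial relation among the $T_\ell$ in $\TT$ therefore holds among the $a_\ell$, and $T_\ell \mapsto a_\ell$ defines a homomorphism $\TT \to k$.

So let $\beta(D) = 0$. By lifting a fine triangulation of $X/\sigma$, triangulate $X$ so that $\sigma$ permutes the simplices, $F$ and the support of $D$ are subcomplexes, and no simplex outside $F$ is carried to itself. After changing $\delta$ by a cycle, we may assume that $\delta - \sigma\delta$ is a boundary. Now reduce all chains modulo $2$, so that
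\[
\partial \delta = D, \qquad \delta + \sigma\delta = \partial b
\]
for some set $b$ of triangles. The chain $b + \sigma b$ is a $2$-cycle, so it is either zero or the sum of all the triangles.

Suppose that it is zero. Then $b = b' + \sigma b'$ for some $b'$, so $\delta + \partial b'$ is $\sigma$-invariant. We can thus write $\delta + \partial b' = \delta_0 + \delta_1 + \sigma\delta_1$ with $\delta_0$ supported in $F$. Local constancy gives $\varphi(\partial\delta_0) = 0$, and \eqref{cancel} then gives $\varphi(D) = 0$.

Otherwise $b$ contains exactly one triangle from each pair $\{t, \sigma t\}$. An edge in $F$ would be the common side of such a pair, and so would occur in $\partial b$. But no fixed edge occurs in $\delta + \sigma\delta$. Hence $F$ is finite, $d < 0$, and $\sigma$ acts as a half-turn around each $x \in F$. List the edges at $x$ in cyclic order as $e_1, \dots, e_r, \sigma e_1, \dots, \sigma e_r$. Crossing $e_1, \dots, e_r$ leads from a triangle $t$ to $\sigma t$, so an odd number of these $r$ edges occur in $\partial b = \delta + \sigma\delta$. Equivalently, an odd number of the $2r$ edges occur in $\delta$. Every $x \in F$ therefore has odd multiplicity in $D$, and $\varphi(D) = \sum_{x \in F} \varphi(x) = 0$.
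\end{proof}

\subsection{From ideal classes to the fixed set}

\begin{prop}\label{exist}
\begin{enumerate}
\item For each nontrivial character $\psi: \Pic(R) \to k^\times$, there is a maximal ideal $\mm$ of $\TT_2(N)$ with $\rho_\mm = \Ind_{\KK{d}}^\QQ \psi$.
\item If $d < 0$ and $4$ divides $\#\Pic(R)$, there is a maximal ideal $\mm$ with $a_\ell(\mm) = 0$ for all $\ell$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), put $\theta = \tau = \psi + \psi^{-1}$. For (2), let $\theta: \Pic(R) \to \FF_2$ be a nonzero homomorphism to the additive group, and put $\tau = 0$. In both cases $\theta$ is a nonconstant function on $\Pic(R)$ whose values sum to $0$, and
\begin{equation}\label{theta}
\theta(A^{-1}) = \theta(A), \qquad \theta(AB) + \theta(AB^{-1}) = \tau(B)\theta(A).
\end{equation}
We transfer $\theta$ to $F$ and apply Lemma \ref{smith}.

\emph{Definition of $\varphi$.}
A point $x = (\Lambda, \Lambda')$ lies in $F$ exactly when there is a map $\alpha$ with $\alpha\Lambda = \Lambda'$ and $\alpha\Lambda' = N\Lambda$, of the form $\alpha(z) = cz$ if $d < 0$ and $\alpha(z) = c\bar z$ if $d > 0$. Comparing areas gives $|c|^2 = N$. We claim that $\alpha^2 = d$, which is clear for $d > 0$. For $d < 0$, the integer $s = c + \bar c$ satisfies $sc\Lambda = (c^2 + N)\Lambda \subset N\Lambda$. Comparing indices gives $N \mid s$, and since $s^2 \leq 4N < N^2$, we get $s = 0$.

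Thus $\alpha$ makes $\Lambda$ into an $R$-module $\Lambda_\alpha$ of rank one. Set
\[
\varphi(x) = \begin{cases} \theta([\Lambda_\alpha]) & \text{if $\Lambda_\alpha$ is invertible,} \\ 0 & \text{otherwise.} \end{cases}
\]
We check that the choice of $\alpha$ does not matter. Replacing $\alpha$ by $-\alpha$ conjugates the module, which by \eqref{theta} does not change the value. This settles $d < 0$. For $d > 0$, the choices are the maps $\zeta\alpha$, with $\zeta$ in the group $\mu$ of roots of unity preserving $\Lambda$ and $\Lambda'$. Multiplication by $\zeta$ is an isomorphism $\Lambda_\alpha \cong \Lambda_{\zeta^2\alpha}$. If $\mu$ has order $2$ or $6$, each of its elements is a square up to sign, and we are done. If $\mu$ has order $4$, then $\Lambda_\alpha \cong \Lambda_{-\alpha}$ for every choice of $\alpha$. Every choice then gives the value $0$, because $\psi + \psi^{-1}$ vanishes on classes equal to their inverses.

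\emph{Values of $\varphi$.}
If $d < 0$, then $\Lambda \mapsto (\Lambda, \sqrt d\,\Lambda)$ identifies $\Pic(R)$ with the set of points of $F$ whose module is invertible. So $\varphi$ is nonconstant and its values sum to $0$.

If $d > 0$, embed $\KK{d}$ in $\CC$ by $\xi \mapsto \xi + i\xi'$, where $\xi'$ is the Galois conjugate. Multiplication by $\sqrt d$ becomes $z \mapsto \sqrt N \bar z$, so every ideal class occurs and $\varphi$ is again nonconstant. To see that it is locally constant, let $x_n \to x$ in $F$, and choose representatives with bases of $\Lambda_n$ converging to a basis of $\Lambda$. Since $|c_n|^2 = N$, along a subsequence the maps $\alpha_n$ converge to a valid $\alpha$ for $x$. Their matrices in these bases are integral, hence eventually equal to that of $\alpha$, and then $\varphi(x_n) = \varphi(x)$.

\emph{The Hecke action.}
Let $x = (\Lambda, \alpha\Lambda) \in F$. For $M \subset \Lambda$ of index $\ell$, put $M^* = \alpha M + \ell\Lambda$. Since $\alpha^2 = d$ is prime to $\ell$, the map $M \mapsto M^*$ is an involution on these sublattices. We have $M \cap \alpha\Lambda = \alpha M^*$, because the left side contains the right and both have index $\ell N$. Hence
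\[
T_\ell x = \sum_M x_M, \qquad x_M = (M, \alpha M^*).
\]
Applying $\alpha$ to the pair $x_M$ gives $(\alpha M, NM^*)$, which shows that $x_M = \sigma x_{M^*}$. By \eqref{cancel}, the terms with $M \neq M^*$ contribute nothing to $\varphi(T_\ell x)$.

The remaining $M$ correspond to the eigenlines of $\alpha$ on $\Lambda/\ell\Lambda$, where its characteristic polynomial is $X^2 - d$. If $\ell$ is inert, there are none, and $\varphi(T_\ell x) = 0$. If $\ell R = \fl\bar\fl$, they are $\fl\Lambda$ and $\bar\fl\Lambda$. These modules are invertible exactly when $\Lambda_\alpha$ is, so \eqref{theta} gives $\varphi(T_\ell x) = \tau(\fl)\varphi(x)$. Lemma \ref{smith} now yields (2), and by \eqref{trace} it also yields (1).
\end{proof}

\subsection{Forms congruent to $1$}

For a form $g \in M_w(\Gamma_0(N))$ with coefficients in a number field, let $v(g)$ be the least valuation of a coefficient of its $q$-expansion at $\infty$. We use two standard facts.
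\begin{itemize}
\item \emph{The $q$-expansion principle} \cite[\S 1.6]{katz}, \cite[VII.3]{dr}: since $N$ is odd, every coefficient of $z^{-w} g(-1/z)$ has valuation at least $v(g)$.
\item \emph{Sturm's bound} \cite{sturm}: the value $v(g)$ is attained by the coefficient of $q^n$ for some $n \leq w(N+1)/12$.
\end{itemize}

\begin{lemma}\label{close}
Let $G \in M_2(\Gamma_0(N))$ have coefficients in a number field and constant term $1$. Then $v(G - 1) \leq 2$, and $v(G-1) \leq 1$ if $N \equiv 1 \cmod 4$.
\end{lemma}

\begin{proof}
Recall the level-one Eisenstein series $E_4 = 1 + 240q + \cdots$ and $E_6 = 1 - 504q - \cdots$, both congruent to $1$ modulo $8$.

Suppose that $v(G - 1) > 1$, so that $v(GE_4 - E_6) > 1$. The cusp $0$ has width $N$, so by the residue theorem $z^{-2}G(-1/z)$ has constant term $-1/N$. The $q$-expansion principle for $GE_4 - E_6$ gives $v(1/N + 1) > 1$, that is, $N \equiv 3 \cmod 4$.

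Suppose that $v(G - 1) > 2$, and consider the form of weight $8$
\[
P = G^4 - 6E_4(Nz)\,G^2 + 8E_6(Nz)\,G - 3E_4(Nz)^2.
\]
As $6 \cdot 240 + 8 \cdot 504 + 3 \cdot 480 = 2^8 \cdot 27$, we have
\[
P = (G - 1)^3(G + 3) - 2^8 \cdot 27\, q^N + O(q^{N+1}).
\]
Every coefficient of $(G-1)^3(G+3)$ has valuation greater than $8$. So the coefficient of $q^N$ in $P$ has valuation $8$, and all earlier ones have larger valuation. This contradicts Sturm's bound, since $8(N+1)/12 < N$.
\end{proof}

\section{Dihedral and reducible ideals in weight 2}

Write $h(K)^{\odd}$ for the odd part of $h(K)$, and $h(K)^{\odd, \twosplit}$ for the odd part of $h(K)/\#\langle \pp \rangle$. The latter is the degree of the largest unramified abelian extension of $K$ of odd degree in which the primes over $2$ split completely.

\begin{theorem}[{\cite[Theorem 12]{km}}]\label{mf}
For every odd prime $N$, the maximal ideals of $\TT_2(N)$ satisfy the following.
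\begin{enumerate}
\item If a $K$-dihedral ideal exists, then $K = \KK{\pm N}$.
\item For $K = \KK{\pm N}$, the number of ordinary $K$-dihedral ideals is $\frac12\big(h(K)^{\odd} - 1\big)$. Exactly $\frac12\big(h(K)^{\odd, \twosplit} - 1\big)$ of them have $a_2(\mm) = 1$.
\item Supersingular $K$-dihedral ideals can occur only in the following two cases.\footnote{In \cite{km}, the word ``dihedral'' appears in the heading of this part and is left implicit in the two counts. It is needed, as \cite[\S 7]{km} reports supersingular ideals that are not dihedral.}
\begin{enumerate}
\item $N \equiv 3 \cmod 8$ and $K = \KK{-N}$. If $N > 3$, there are exactly $h(K)$ of them.
\item $N \equiv 5 \cmod 8$ and $K = \KK{N}$. There are exactly $h(K)$ of them if $u(K) \equiv 1 \cmod{2\OO_K}$, and none otherwise.
\end{enumerate}
\item A reducible ideal exists if and only if $N \equiv 1 \cmod 8$. It is then unique, and is generated by the $T_\ell$ with $\ell \nmid 2N$.
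\end{enumerate}
\end{theorem}

\section{Proofs of the theorems}\label{proofs}

For $N = 3$ there are no cusp forms and $h(\KK{\pm 3}) = 1$, so both theorems hold. Assume that $N \geq 5$.

By modularity \cite{bcdt}, an elliptic curve $E$ of conductor $N$ gives an ideal $\mm$ for which $\rho_\mm$ is the semisimplification of $E[2] \otimes k$ and $a_2(\mm)$ is $a_2(E)$ modulo $2$. If $E$ is reducible, $K$-dihedral, ordinary, or supersingular, then so is $\mm$. We can therefore treat the two theorems side by side.

\subsection{Parts (1)}
These are contained in Proposition \ref{necessary}. For the next two parts, let $K = \KK{d}$ and $R = \ZZ[\sqrt d]$ with $d = \pm N$. By Propositions \ref{necessary} and \ref{exist}(1), the $K$-dihedral ideals are in bijection with the pairs $\{\psi, \psi^{-1}\}$ of nontrivial characters $\Pic(R) \to k^\times$. Each pair has two distinct members.

\subsection{Parts (2)}
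By Proposition \ref{necessary}, the ordinary ideals come from the characters of $\cl(K)$, and those with $a_2(\mm) = 1$ from the characters of $\cl(K)/\langle \pp \rangle$. These groups have $h(K)^{\odd}$ and $h(K)^{\odd, \twosplit}$ characters with values in $k^\times$, which gives the counts. For an ordinary $K$-dihedral elliptic curve, $a_2(\mm) = 1$ and $\psi$ has order $3$, so $3$ divides $h(K)/\#\langle \pp \rangle$.

\subsection{Parts (3)}
The supersingular $K$-dihedral ideals come from the characters that are nontrivial on the kernel of $\Pic(R) \to \cl(K)$. By \eqref{ray}, this kernel has order $3$ if $d \equiv 5 \cmod 8$ and every unit of $K$ is $1$ modulo $2\OO_K$, and is trivial otherwise. The congruence on $d$ singles out cases (a) and (b). The condition on units is automatic in (a), where $\OO_K^\times = \{\pm 1\}$, and is the condition on $u(K)$ in (b). In both cases $K$ has prime discriminant, so $h(K)$ is odd by genus theory. When the kernel has order $3$, there are thus $3h(K) - h(K)$ such characters, forming $h(K)$ pairs.

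For a supersingular elliptic curve, $\rho_\mm$ is irreducible by Theorem \ref{local}(3). Its image is then all of $\GL_2(\FF_2) \cong S_3$, so the curve is dihedral and the above applies.

\subsection{Parts (4)}
Suppose that $\rho_\mm = \chi \oplus \chi^{-1}$. The character $\chi$ has odd order and, by Theorem \ref{local}(1), is unramified outside $2$. By Kronecker--Weber it is trivial. So an ideal is reducible exactly when $a_\ell(\mm) = 0$ for all $\ell$, and there is at most one such ideal.

Let $N \equiv 1 \cmod 8$. The quadratic form $2x^2 + 2xy + \frac{N+1}{2}y^2$ has order $2$ in $\Pic(\ZZ[\sqrt{-N}])$. It represents $\frac{N+1}{2} \equiv 1 \cmod 4$, so it lies in the principal genus, and is a square by Gauss's theorem \cite[\S 3]{cox}. The order of the group is therefore divisible by $4$, and Proposition \ref{exist}(2) supplies the reducible ideal.

Conversely, let $f$ be a newform with $\rho_\mm$ trivial. Then $a_\ell(f)$ reduces to $0$, while $a_2(f)$ reduces to $1$ by Theorem \ref{local}, and $a_N(f) = \pm 1$. So the Euler factors of $f$ have the same reductions as those of the Eisenstein series
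\[
e = \frac{N-1}{24} + \sum_{n \geq 1} \Big( \sum_{m \mid n,\ N \nmid m} m \Big) q^n \in M_2(\Gamma_0(N)).
\]
Hence $v(a_n(e) - a_n(f)) > 0$ for all $n \geq 1$. The form $G = 24(e - f)/(N-1)$ has constant term $1$ and satisfies
\[
v(G - 1) > 3 - v(N - 1).
\]
The right side is $2$ if $N \equiv 3 \cmod 4$ and is $1$ if $N \equiv 5 \cmod 8$. Lemma \ref{close} excludes both, so $N \equiv 1 \cmod 8$. This applies in particular to the newform of a reducible elliptic curve.

Theorems \ref{ec} and \ref{mf} are now proved. \qed

\begin{thebibliography}{99}

\bibitem{bcdt}
C. Breuil, B. Conrad, F. Diamond, and R. Taylor, On the modularity of elliptic curves over $\QQ$: wild 3-adic exercises, \textit{J. Amer. Math. Soc.} \textbf{14} (2001), 843--939.

\bibitem{buzzard}
K. Buzzard, On level-lowering for mod 2 representations, \textit{Math. Res. Lett.} \textbf{7} (2000), 95--110.

\bibitem{ce}
F. Calegari and M. Emerton, Elliptic curves of odd modular degree, \textit{Israel J. Math.} \textbf{169} (2009), 417--444.

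\bibitem{cox}
D.A. Cox, \textit{Primes of the Form $x^2 + ny^2$}, Wiley, New York, 1989.

\bibitem{dr}
P. Deligne and M. Rapoport, Les sch\'emas de modules de courbes elliptiques, \textit{Modular Functions of One Variable II}, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{ds}
P. Deligne and J.-P. Serre, Formes modulaires de poids 1, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{7} (1974), 507--530.

\bibitem{edix}
B. Edixhoven, The weight in Serre's conjectures on modular forms, \textit{Invent. Math.} \textbf{109} (1992), 563--594.

\bibitem{katz}
N.M. Katz, $p$-adic properties of modular schemes and modular forms, \textit{Modular Functions of One Variable III}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{km}
K.S. Kedlaya and A. Medvedovsky, Mod-2 dihedral Galois representations of prime conductor, \textit{ANTS XIII}, Open Book Series \textbf{2} (2019), 325--342; arXiv:1806.04653.

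\bibitem{kw}
C. Khare and J.-P. Wintenberger, Serre's modularity conjecture (I), (II), \textit{Invent. Math.} \textbf{178} (2009), 485--504, 505--586.

\bibitem{mazur}
B. Mazur, Modular curves and the Eisenstein ideal, \textit{Publ. Math. IH\'ES} \textbf{47} (1977), 33--186.

\bibitem{ogg1}
A. Ogg, Hyperelliptic modular curves, \textit{Bull. Soc. Math. France} \textbf{102} (1974), 449--462.

\bibitem{ogg2}
A. Ogg, Real points on Shimura curves, \textit{Arithmetic and Geometry I}, Progr. Math. 35, Birkh\"auser, 1983, 277--307.

\bibitem{rt}
D.E. Rohrlich and J.B. Tunnell, An elementary case of Serre's conjecture, \textit{Pacific J. Math.} \textbf{181} (1997), no. 3, 299--309.

\bibitem{sturm}
J. Sturm, On the congruence of modular forms, \textit{Number Theory (New York, 1984--1985)}, Lecture Notes in Math. 1240, Springer, 1987, 275--280.

\bibitem{taylor}
N. Taylor, On seven conjectures of Kedlaya and Medvedovsky, arXiv:2001.01814 (2020).

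\bibitem{tv}
D. Treumann and A. Venkatesh, Functoriality, Smith theory, and the Brauer homomorphism, \textit{Ann. of Math.} \textbf{183} (2016), 177--228.

\bibitem{wiese}
G. Wiese, Dihedral Galois representations and Katz modular forms, \textit{Doc. Math.} \textbf{9} (2004), 123--133.

\end{thebibliography}

\end{document}
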